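\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\newcommand{\bca}{{\rm BCap}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the law of large numbers\\ for the branching capacity of the range in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schapira proved that the branching capacity of the first $n$ steps of a simple random walk on $\mathbb Z^6$, multiplied by $(\log n)/n$, converges in probability and in $L^2$ to $2\pi^3/(27\sigma^2)$, where $\sigma^2$ is the variance of the offspring distribution. We give a short and elementary proof, which also removes the assumption of a finite third moment. A summation by parts expresses the branching capacity of any finite set in terms of an arbitrary test function. Three choices of this function give upper and lower bounds by an energy, with matching constants. No non-intersection probability has to be estimated.
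\newline
MSC 2020 \emph{subject classifications.} 60F25; 60J80; 31C20.
\end{abstract}

\tableofcontents

\section{Introduction}

We first define the objects involved. Let $\mu$ be a probability measure on $\{0,1,2,\dots\}$ with mean one and variance $\sigma^2\in(0,\infty)$. The infinite invariant tree $\mathcal T$ is the planar tree, with \emph{special} and \emph{normal} vertices, in which all vertices reproduce independently by the following rules.
\begin{itemize}
\item The root has $j\ge1$ children with probability $\mu(j-1)$. The leftmost one is special and the others are normal.
\item A special vertex has $j$ children with probability $j\mu(j)$. A uniformly chosen one is special and the others are normal.
\item A normal vertex has $j$ children with probability $\mu(j)$, all normal.
\end{itemize}
The special vertices form an infinite ray, the \emph{spine}. The \emph{past} $\mathcal T_-$ consists of the special vertices and of all vertices to the left of the spine; it does not contain the root. Place the root at $x\in\mathbb Z^d$, and attach independent simple random walk steps to the edges. We write $\mathcal T_-^x$ for the set of positions of the vertices of the past. For $d\ge5$, Zhu~\cite{Zhu16} defined the equilibrium measure and the branching capacity of a finite set $A\subset\mathbb Z^d$ by
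$$e_A(x)=\mathbf 1\{x\in A\}\cdot\mathbb P(\mathcal T_-^x\cap A=\emptyset),\qquad \bca(A)=\sum_{x\in A}e_A(x).$$

Let $(X_n)_{n\ge0}$ be a simple random walk started at the origin, and set $\mathcal R_n=\{X_0,\dots,X_n\}$. Schapira~\cite{Sch24} showed that the mean of $\bca(\mathcal R_n)$ is of order $n$ when $d\ge7$ and of order $\sqrt n$ when $d=5$. In the latter case Bai, Delmas and Hu~\cite{BDH5} then found the limit law. The main result of~\cite{Sch24} concerns the critical dimension. It is the following theorem, proved there under the additional assumption that $\mu$ has a finite third moment.

\begin{thm}\label{thm.main}
Let $d=6$, and let $\mu$ have mean one and variance $\sigma^2\in(0,\infty)$. Then, in probability and in $L^2$,
$$\lim_{n\to\infty}\frac{\log n}{n}\cdot\bca(\mathcal R_n)=\frac{2\pi^3}{27\sigma^2}.$$
\end{thm}

The proof in~\cite{Sch24}, the only one we know of, adapts Lawler's analysis of non-intersection probabilities in $\mathbb Z^4$~\cite{L91}. From the shift invariance of $\mathcal T$ it derives an identity involving a non-intersection event and a double sum of Green's functions. It bounds the variance of this sum by a multiscale argument, and then decouples the sum from the event. Concentration of the capacity is a further step, which uses quantitative hitting estimates and a method of Chang~\cite{Chang17}. Almost sure convergence is sketched in~\cite{Sch24}, and we do not consider it here.

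Our proof uses none of these steps. Let $u(x)$ be the probability that a critical branching random walk started at $x$ visits $A$, and let $P$ be the transition operator of the simple random walk. Lemma~\ref{lem.identity} states that
$$\bca(A)=\sum_x\big(u\,PF-F\,Pu\big)(x)$$
for \emph{every} function $F$ that tends to $1$ fast enough at infinity. The choice $F=1$ gives $\sum u^2\le C|A|$, which controls the error terms. The square of an escape probability gives a lower bound on $\bca(A)$, and the square of a truncated potential gives an upper bound. The resulting inequalities, in Proposition~\ref{prop.energy}, hold for all finite sets. For $A=\mathcal R_n$ they determine the asymptotics of the mean, given three simple estimates on a single random walk. The convergence in $L^2$ then follows from subadditivity. Apart from the classical estimates on the simple random walk recalled in Section~\ref{sec.green}, we use no outside result.

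Several ideas have earlier sources. The description of escape probabilities by a killed random walk is due to Zhu~\cite{Zhu16}; see also~\cite{BDH}. Testing the equation $\Delta u=u^2$ against a power of a cut-off function is the method of Baras and Pierre~\cite{BP84} for removable singularities. Dhersin and Le Gall~\cite{DLG97} used it to compare hitting probabilities of the Brownian snake with a capacity. On the lattice, Asselah, Schapira and Sousi~\cite{ASS23} proved by other means that $\bca$ is comparable to the inverse of a minimal energy. These comparisons lose constant factors, whereas Theorem~\ref{thm.main} needs the exact constant. The function $k$ in~\eqref{eq.k} comes from the classical proof of Kolmogorov's estimate for critical branching processes~\cite{KNS66}. Finally, the energy of the occupation measure of the walk, and the splitting of the range into independent blocks, are both used in~\cite{Sch24}, in dimensions $5$ and $d\ge7$ respectively.

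Section~\ref{sec.prelim} contains the identity and the bounds for a general set. Section~\ref{sec.proof} applies them to the range.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}

From now on $d=6$. We set
$$\gamma=\frac{27}{\pi^3},\qquad \jp{x}=(1+\|x\|^2)^{1/2},$$
with $\|\cdot\|$ the Euclidean norm. For $\psi:\mathbb Z^6\to\mathbb R$, we write $\sum\psi$ for the sum of $\psi$ over $\mathbb Z^6$, and
$$P\psi(x)=\frac1{12}\sum_{y\sim x}\psi(y),\qquad \Delta\psi=P\psi-\psi,\qquad \Gamma\psi(x)=\frac1{12}\sum_{y\sim x}\big(\psi(y)-\psi(x)\big)^2,$$
where $y\sim x$ means that $y$ is a neighbor of $x$. By Jensen's inequality, $(\Delta\psi)^2\le\Gamma\psi$. Convolution is denoted by $*$.

The constants implied by $\lesssim$ and $\mathcal O$ may depend on $\mu$ and on fixed exponents, but not on $A$, $x$ or $n$. We write $\mathcal O_A$ when the constant may also depend on the set $A$ and on the function being estimated.

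\subsection{Green's functions}\label{sec.green}

Let $g(x)=\sum_{n\ge0}\mathbb P(X_n=x)$. We use two classical estimates, see~\cite[Chapter 2 and Theorem 4.3.1]{LL10}:
\begin{equation}\label{eq.g}
\sup_x\mathbb P(X_n=x)\lesssim n^{-3},\qquad g(x)=\frac{3}{\pi^3}\jp{x}^{-4}+\mathcal O(\jp{x}^{-6}).
\end{equation}
For $a\in\{3,4,5\}$, the second one gives
\begin{equation}\label{eq.conv}
\sum_y g(x-y)\jp{y}^{-a}\lesssim\jp{x}^{2-a},
\end{equation}
by summing separately over $\|y\|\le\|x\|/2$, over $\|y-x\|\le\|x\|/2$, and over the remaining $y$, for which $\|y-x\|\ge\|y\|/3$. Since a harmonic function that vanishes at infinity is zero, we also have
\begin{equation}\label{eq.inv}
\psi=-g*\Delta\psi\qquad\text{whenever $\psi$ vanishes at infinity and $\jp{x}^{3}\Delta\psi(x)$ is bounded.}
\end{equation}
Finally, for each fixed $s\in\mathbb R$, Taylor's formula gives
\begin{equation}\label{eq.taylor}
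\Delta\jp{x}^s=\frac{s(s+4)}{12}\jp{x}^{s-2}+\mathcal O(\jp{x}^{s-3}),\qquad \Delta\log\jp{x}=\frac13\jp{x}^{-2}+\mathcal O(\jp{x}^{-3}).
\end{equation}

\begin{lem}\label{lem.G}
The function $G=g*g$ satisfies $G(x)=\frac\gamma3\jp{x}^{-2}+\mathcal O(\jp{x}^{-3})$. In particular, $|G(y)-G(x)|\lesssim\jp{x}^{-3}$ for $y\sim x$.
\end{lem}
\begin{proof}
The function $\psi=G-\frac\gamma3\jp{\cdot}^{-2}$ vanishes at infinity by~\eqref{eq.conv}. Since $\Delta G=-g$ and $\gamma/9=3/\pi^3$, we get from~\eqref{eq.g} and~\eqref{eq.taylor} that $\Delta\psi(x)=\mathcal O(\jp{x}^{-5})$. Now apply~\eqref{eq.inv} and~\eqref{eq.conv}.
\end{proof}

\subsection{An identity for the branching capacity}

Fix a finite nonempty set $A$. Let $u(x)>0$ be the probability that a normal vertex placed at $x$, or one of its descendants, lies in $A$, and put $v=Pu$. With $f$ the generating function of $\mu$, conditioning on the first generation gives
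\begin{equation}\label{eq.u}
u=1\ \text{ on }A,\qquad u=1-f(1-v)\ \text{ on }A^c.
\end{equation}
By criticality, the expected number of these vertices at a site $y$ is $g(y-x)$. Hence $u(x)=\mathcal O_A(\jp{x}^{-4})$.

Consider the continuous function
\begin{equation}\label{eq.k}
k(t)=\frac1{1-f(1-t)}-\frac1t,\qquad 0<t\le1.
\end{equation}
It is positive because $f$ is strictly convex and $f'(1)=1$. It tends to $\sigma^2/2$ as $t\to0$, because $1-f(1-t)=t-\frac{\sigma^2}2t^2+o(t^2)$. Define
$$\kappa=1\ \text{ on }A,\qquad \kappa=k(v)=\frac1u-\frac1v\ \text{ on }A^c.$$
Then $1\lesssim\kappa\lesssim1$. On $A^c$, convexity of $f$ gives $u\ge(1-\mu(0))v$, so $\kappa$ is close to $\sigma^2/2$ wherever $u$ is small. Thus for each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $A$, such that on all of $\mathbb Z^6$,
\begin{equation}\label{eq.kappa}
\kappa\le\frac{\sigma^2}2+\varepsilon+C_\varepsilon u,\qquad \frac1\kappa\le\frac2{\sigma^2}+\varepsilon+C_\varepsilon u.
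\end{equation}

We turn to the past of $\mathcal T$. Let $b(x)$ be the probability that a special vertex placed at $x$, its children to the left of the spine, and all their descendants avoid $A$. Then $b=0$ on $A$, while on $A^c$,
$$b=\sum_{j\ge1}j\mu(j)\cdot\frac1j\sum_{i=0}^{j-1}(1-v)^i=\frac{1-f(1-v)}{v}=\frac uv.$$
In both cases $1-b=\kappa u$. Set
$$w(x)=\mathbb E\Big[\prod_{i\ge0}b(x+X_i)\Big].$$
Conditioning on the positions of the spine shows that $\mathbb P(\mathcal T_-^x\cap A=\emptyset)=Pw(x)$, and the Markov property gives $w=b\,Pw$. Therefore $w=0$ on $A$, and
\begin{equation}\label{eq.w}
u\,Pw-v\,w=e_A,\qquad \Delta w=\kappa u\,Pw.
\end{equation}
Moreover, a union bound and~\eqref{eq.conv} give
\begin{equation}\label{eq.wdecay}
0\le1-w(x)\le\big(g*(1-b)\big)(x)=\mathcal O_A(\jp{x}^{-2}).
\end{equation}

\begin{lem}\label{lem.identity}
Let $\Lambda_R=[-R,R]^6\cap\mathbb Z^6$. If $F(x)=1+\mathcal O_A(\jp{x}^{-2})$, then
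$$\bca(A)=\lim_{R\to\infty}\sum_{x\in\Lambda_R}\big(u\,PF-v\,F\big)(x).$$
\end{lem}
\begin{proof}
For $F=w$ this is the first equation in~\eqref{eq.w}. For general $F$, the difference $\psi=F-w$ is $\mathcal O_A(\jp{x}^{-2})$ by~\eqref{eq.wdecay}, and
$$\sum_{x\in\Lambda_R}\big(u\,P\psi-v\,\psi\big)(x)=\frac1{12}\sum_{x\in\Lambda_R}\sum_{y\sim x}\big(u(x)\psi(y)-u(y)\psi(x)\big).$$
The terms with $y\in\Lambda_R$ cancel in pairs. There remain $\mathcal O(R^5)$ terms, each of size $\mathcal O_A(R^{-6})$.
\end{proof}

\subsection{Bounds in terms of an energy}

Given a nonzero function $\varphi\ge0$ that vanishes outside $A$, we define its potential, its energy, and an error term by
\begin{equation}\label{eq.def}
H=G*\varphi,\qquad \mathcal E=\sum_{x,y}\varphi(x)G(x-y)\varphi(y),\qquad \mathcal D=\Big(|A|\cdot\sum(\Gamma H)^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{prop.energy}
For each $\varepsilon>0$ there is a constant $C=C(\varepsilon,\mu)$ such that, for all $A$ and $\varphi$ as above and all $M>0$,
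\begin{align}
\bca(A)&\ge\frac{(\sum\varphi)^2}{(\frac{\sigma^2}2+\varepsilon)\,\mathcal E+C\mathcal D},\label{eq.lower}\\
\bca(A)&\le\frac{(\frac2{\sigma^2}+\varepsilon)\,\mathcal E+C\mathcal D}{M^2}+\big|\{x\in A:H(x)<M\}\big|.\label{eq.upper}
\end{align}
\end{prop}
\begin{proof}
Put $h=g*\varphi$, so that $\Delta H=-h$ and $\mathcal E=\sum h^2$. We apply Lemma~\ref{lem.identity} three times.

\emph{The error terms.} Take $F=1$. On $A$ we have $u-v\le1$, and on $A^c$ we have $u-v=-\kappa uv\le-\kappa u^2$, as $v\ge u$ there. Since $\bca(A)\ge0$, the sum of $\kappa u^2$ over $A^c$ is at most $|A|$. Hence $\sum u^2\lesssim|A|$. Using $h^2\le\Gamma H$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq.error}
\sum u\,h^2\le\sum u\,\Gamma H\lesssim\mathcal D.
\end{equation}

\emph{The lower bound.} Take $F=w^2$, which is allowed by~\eqref{eq.wdecay}. We have $P(w^2)\ge(Pw)^2$. Also $vw^2=uw\,Pw$, by~\eqref{eq.w} and because $w\,e_A=0$. Thus
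$$u\,PF-v\,F\ge u\,Pw\cdot(Pw-w)=\frac{(\Delta w)^2}{\kappa},$$
and so $\bca(A)\ge\sum(\Delta w)^2/\kappa$. Next, $1-w=g*\Delta w$ by~\eqref{eq.inv}, \eqref{eq.w} and~\eqref{eq.wdecay}. Since $w=0$ on $A$, the Cauchy--Schwarz inequality yields
$$\sum\varphi=\sum\varphi\,(1-w)=\sum h\,\Delta w\le\Big(\sum\kappa h^2\Big)^{1/2}\,\bca(A)^{1/2}.$$
Together with~\eqref{eq.kappa} and~\eqref{eq.error}, this proves~\eqref{eq.lower}.

\emph{The upper bound.} Take $F=\eta^2$ with $\eta=(1-H/M)_+$, which is allowed by Lemma~\ref{lem.G}. The inequality $(a+t)_+\le|a_++t|$, valid for all real $a$ and $t$, gives
$$F(y)\le\Big(\eta(x)+\frac{H(x)-H(y)}M\Big)^2.$$
Averaging over the neighbors $y$ of $x$, we get
$$PF\le\eta^2+\frac{2\eta h}M+\frac{\Gamma H}{M^2}\le\Big(\eta+\frac hM\Big)^2+\frac{\Gamma H}{M^2}.$$
On $A^c$ we have $1/u=1/v+\kappa$, so the Cauchy--Schwarz inequality in $\mathbb R^2$ gives
$$u\Big(\eta+\frac hM\Big)^2\le v\,\eta^2+\frac{h^2}{\kappa M^2}.$$
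This also holds at the points of $A$ where $H\ge M$, since there $\eta=0$ and $u=\kappa=1$. At all these points, therefore,
$$u\,PF-v\,F\le\frac1{M^2}\Big(\frac{h^2}\kappa+u\,\Gamma H\Big).$$
At the remaining points of $A$ we use $u\,PF-v\,F\le1$, which holds because $0\le F\le1$. Summing, and applying~\eqref{eq.kappa} and~\eqref{eq.error}, proves~\eqref{eq.upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

\subsection{The potential of the range}

We take $A=\mathcal R_n$ and $\varphi(x)=\sum_{i=0}^n\mathbf 1\{X_i=x\}$, so that $\sum\varphi=n+1$. Write $H_n$, $\mathcal E_n$ and $\mathcal D_n$ for the corresponding quantities in~\eqref{eq.def}. In particular,
$$H_n(x)=\sum_{i=0}^nG(x-X_i),\qquad \mathcal E_n=\sum_{i,j=0}^nG(X_i-X_j).$$
The following estimates involve only the simple random walk. They are proved in Section~\ref{sec.rw}.

\begin{prop}\label{prop.rw}
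As $n\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\mathbb E[\mathcal E_n]\le\gamma\,n\log n+\mathcal O(n)$.
\item[(ii)] $\mathbb E[\mathcal D_n]=\mathcal O(n\sqrt{\log n})$.
\item[(iii)] For each $\alpha\in(0,\gamma)$, the expected number of $x\in\mathcal R_n$ with $H_n(x)<\alpha\log n$ is $o(n/\log n)$.
\end{itemize}
\end{prop}

\subsection{Asymptotics of the mean}

Take expectations in~\eqref{eq.lower}, using Jensen's inequality for the function $t\mapsto1/t$, and in~\eqref{eq.upper} with $M=\alpha\log n$. By Proposition~\ref{prop.rw}, for all $\varepsilon>0$ and $\alpha\in(0,\gamma)$,
$$\frac1{(\frac{\sigma^2}2+\varepsilon)\gamma}-o(1)\le\frac{\log n}n\cdot\mathbb E[\bca(\mathcal R_n)]\le\Big(\frac2{\sigma^2}+\varepsilon\Big)\frac\gamma{\alpha^2}+o(1).$$
Letting $\varepsilon\to0$ and $\alpha\to\gamma$, we obtain
\begin{equation}\label{eq.mean}
\lim_{n\to\infty}\frac{\log n}n\cdot\mathbb E[\bca(\mathcal R_n)]=c_*,\qquad\text{where } c_*=\frac2{\sigma^2\gamma}=\frac{2\pi^3}{27\sigma^2}.
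\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By its definition, $\bca$ is translation invariant and satisfies $\bca(A)\le|A|$. It is also subadditive, because $e_{A\cup B}\le e_A+e_B$. For large $n$, let $m=\lfloor n/(\log n)^3\rfloor$ and $N=\lfloor n/m\rfloor$. Then
$$Y_n:=\frac{\log n}n\cdot\bca(\mathcal R_n)\ \le\ Z_n:=\frac{\log n}n\Big(m+\sum_{i=0}^{N-1}\bca\big(\{X_{im},\dots,X_{(i+1)m}\}\big)\Big).$$
The $N$ terms of the sum are independent copies of $\bca(\mathcal R_m)$, and take values in $[0,m+1]$. Since $\log m/\log n\to1$, we get from~\eqref{eq.mean} that $\mathbb E[Z_n]\to c_*$. Moreover,
$${\rm Var}(Z_n)\le\Big(\frac{\log n}n\Big)^2N(m+1)^2\lesssim\frac1{\log n}.$$
Hence $Z_n\to c_*$ in $L^2$. The difference $Z_n-Y_n$ is nonnegative, and its mean tends to zero by~\eqref{eq.mean}. Therefore $Y_n\to c_*$ in probability. As $Y_n^2\le Z_n^2$, the variables $Y_n^2$ are uniformly integrable, so the convergence also holds in $L^2$.
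\end{proof}

\subsection{Proof of Proposition~\ref{prop.rw}}\label{sec.rw}

For $m\ge0$, let $J_m=\sum_{i=0}^{m-1}G(X_i)$.

\begin{proof}[Proof of (i)]
Lemma~\ref{lem.G} and~\eqref{eq.taylor} give $G(x)=\gamma\,\Delta\log\jp{x}+\mathcal O(\jp{x}^{-3})$. We evaluate this at $X_i$, take expectations, and sum over $i<m$. The main term telescopes, and the errors add up to at most a constant times $\sum_xg(x)\jp{x}^{-3}<\infty$. By Jensen's inequality and $\mathbb E[\jp{X_m}^2]=m+1$,
$$\mathbb E[J_m]=\gamma\,\mathbb E[\log\jp{X_m}]+\mathcal O(1)\le\frac\gamma2\log(m+1)+\mathcal O(1).$$
It remains to note that $\mathbb E[\mathcal E_n]\le2(n+1)\,\mathbb E[J_{n+1}]$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma~\ref{lem.G},
$$\big(\Gamma H_n(x)\big)^2\lesssim\Big(\sum_{i=0}^n\jp{X_i-x}^{-3}\Big)^4\le24\sum_{0\le i_1\le i_2\le i_3\le i_4\le n}\ \prod_{r=1}^4\jp{X_{i_r}-x}^{-3}.$$
If $\|x\|>2n$, this is $\mathcal O(n^4\|x\|^{-12})$, so these $x$ contribute $\mathcal O(1)$ to $\sum(\Gamma H_n)^2$. For the others, we use that by the Markov property and~\eqref{eq.conv},
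$$\mathbb E\Big[\sum_{j\ge i}\jp{X_j-x}^{-a}\ \Big|\ X_0,\dots,X_i\Big]\lesssim\jp{X_i-x}^{2-a},\qquad a\in\{3,4,5\}.$$
We sum over $i_4$ using $a=3$, then over $i_3$ using $a=4$, and then over $i_2$ using $a=5$. This gives
$$\sum_{\|x\|\le2n}\mathbb E\big[(\Gamma H_n(x))^2\big]\lesssim\sum_{i=0}^n\mathbb E\Big[\sum_{\|x\|\le2n}\jp{X_i-x}^{-6}\Big]\le(n+1)\sum_{\|y\|\le3n}\jp{y}^{-6}\lesssim n\log n.$$
Since $|\mathcal R_n|\le n+1$, we conclude that $\mathbb E[\mathcal D_n^2]\lesssim n^2\log n$.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\beta$ with $\alpha/(2\gamma)<\beta<1/2$. We first show that, for some $\delta>0$,
\begin{equation}\label{eq.tail}
\mathbb P(J_m\le\beta\gamma\log m)\lesssim m^{-\delta}.
\end{equation}
Choose $s>0$ and $\theta$ with $(1+s)\beta<\theta<1/2$, and put $\lambda=s(1+s)/\gamma$. Since $\lambda\gamma/3>s(s+4)/12$, Lemma~\ref{lem.G} and~\eqref{eq.taylor} show that $\Delta\jp{x}^s\le\lambda G(x)\jp{x}^s$ for all but finitely many $x$. As $G$ is positive, for a large enough constant $K>0$ the function $V(x)=K+\jp{x}^s$ satisfies
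$$PV\le(1+\lambda G)V\le e^{\lambda G}V\qquad\text{on all of }\mathbb Z^6.$$
Thus $V(X_m)e^{-\lambda J_m}$ is a positive supermartingale, with mean at most $K+1$. It is at least $m^{s\theta-s(1+s)\beta}$ when $J_m\le\beta\gamma\log m$ and $\|X_m\|>m^\theta$. By Markov's inequality and~\eqref{eq.g},
$$\mathbb P(J_m\le\beta\gamma\log m)\le(K+1)\,m^{-s(\theta-(1+s)\beta)}+\mathcal O(m^{6\theta-3}),$$
which proves~\eqref{eq.tail}.

Now let $m=\lfloor n/(\log n)^3\rfloor$. For $m\le i\le n-m$,
$$H_n(X_i)\ge\sum_{j=0}^{m-1}G(X_{i+j}-X_i)+\sum_{j=0}^{m-1}G(X_{i-j}-X_i)-G(0),$$
and each of the two sums has the law of $J_m$. For large $n$ we have $2\beta\gamma\log m-G(0)\ge\alpha\log n$, so~\eqref{eq.tail} gives $\mathbb P(H_n(X_i)<\alpha\log n)\lesssim m^{-\delta}$. The expected number in (iii) is therefore at most $2m+\mathcal O(nm^{-\delta})=o(n/\log n)$.
\end{proof}

\end{document}
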